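# Inside dynamics of invading solutions: an integral criterion for pulled and pushed propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral components of solutions of one-dimensional reaction-diffusion equations of monostable, bistable or ignition type. Garnier, Giletti, Hamel and Roques described these components when the solution is an exact traveling front. We treat the Cauchy problem, with an arbitrary nonzero initial datum $u_0$ in the monostable case. Let $U$ be the front of minimal speed $c$. If $\int u_0Ue^{cx}dx$ converges, every component becomes a positive proportion of the advancing solution. If it diverges, every localized component is left behind. In particular, the Fisher-KPP solution issued from a step is pushed, although it converges to a pulled front. We also obtain the asymptotic profile of the components on the whole line, and a necessary and sufficient condition for extinction inside a pulled front.

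## 1 Introduction

This paper is concerned with the composition of the solutions of
$$u_t=u_{xx}+f(u),\quad t>0,\ x\in\mathbb R,\qquad u(0,\cdot)=u_0, \tag{1}$$
where $u_0:\mathbb R\to[0,1]$ is measurable. One may think of $u$ as a population density. We assume that $f\in C^{1,\beta}([0,1])$ for some $\beta\in(0,1]$, that $f(0)=f(1)=0$, $f'(1)<0$, $\int_0^1f>0$, and that $f$ is of one of the following types.

**(A) Monostable:** $f'(0)>0$ and $f>0$ in $(0,1)$. We then put $\rho=0$.

**(B) Bistable:** $f'(0)<0$, $f<0$ in $(0,\rho)$ and $f>0$ in $(\rho,1)$, for some $\rho\in(0,1)$.

**(C) Ignition:** $f=0$ in $(0,\rho)$ and $f>0$ in $(\rho,1)$, for some $\rho\in(0,1)$.

A traveling front is a solution $\hat U(x-\hat ct)$ whose profile decreases from $1$ to $0$. Fronts exist for a half-line of speeds in case (A) and for a single speed in cases (B) and (C) [2, 10]. Throughout, $c>0$ is the smallest speed and $U$ is the corresponding profile. A monostable front is called *pulled* if $\hat c>c$ or $\hat c=c=2\sqrt{f'(0)}$. All other fronts are called *pushed*.

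Following [12, 14], we call *component* of $u$ the bounded solution of
$$v_t=v_{xx}+g(u)v,\qquad g(s)=f(s)/s,\qquad 0\le v(0,\cdot)=v_0\le u_0. \tag{2}$$
It represents the descendants of a neutrally marked part of the population. The question is whether, for some number $p$,
$$\lim_{\alpha\to+\infty}\ \limsup_{t\to+\infty}\ \sup_{x\ge\alpha\sqrt t}|v(t,x)-p\,u(t,x)|=0, \tag{3}$$
and whether $p>0$. Garnier, Giletti, Hamel and Roques [12] answered it for $u=\hat U(x-\hat ct)$. For a pulled front, (3) holds with $p=0$ provided $\int_0^\infty e^{\hat cx}v_0^2<\infty$. For a pushed front, it holds with $p=\int v_0Ue^{cx}/\int U^2e^{cx}$. They also proposed to define pulled and pushed transition waves by the fate of their components.

This approach has been extended to delayed and integro-differential models [4, 5], and related to ancestral lineages [7, 9, 11]. To our knowledge, no classification of the general solutions of (1) has been obtained. The difficulty is that $g(u)$ is then stationary in no frame. Convergence of $u$ to a front does not help, since we shall see that the limiting profile does not determine the answer.

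Here we classify the solutions by a single integral. In the Fisher-KPP case, its convergence is Bramson's condition [6] for the front to have the same position, up to $O(1)$, as for a step datum. Berestycki, Penington and Tough [3] recently obtained sharp conditions for the front position in a free boundary problem, in the pulled, pushed and intermediate regimes. Those results concern positions rather than components, and we do not use them.

We follow the diffusion that separates two complementary components. It is the dual, in the sense of Siegmund [18], of the ancestral lineage. It either escapes ahead of the solution or falls behind, and a zero-one law yields the dichotomy. The main work is to decide from $u_0$ whether escape is possible.

Section 2 states the results. Sections 3 and 4 contain the common tools. Pulled and pushed solutions are treated in Sections 5 and 6.

## 2 Main results

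We first recall the behavior of $U$ at $+\infty$ [2, 10, 19]. Let $\lambda_-\le\lambda_+$ be the roots of $\lambda^2-c\lambda+f'(0)=0$. Thus $\lambda_-$ is positive, negative or zero in cases (A), (B) and (C), respectively. For some $\delta>0$,
$$U(z)=(A_1z+A_0)e^{-\lambda_+z}+O(e^{-(\lambda_++\delta)z}), \tag{4}$$
and this expansion can be differentiated twice. Either $A_1>0$, which requires $\lambda_-=\lambda_+$, or $A_1=0<A_0$. We put $m=1$ in the first case and $m=0$ in the second. Define
$$I(u_0)=\int_{\mathbb R}u_0(x)\,U(x)\,e^{cx}\,dx .$$
By (4), $I(u_0)<\infty$ if and only if $\int_1^\infty x^me^{\lambda_-x}u_0(x)\,dx<\infty$.

Our standing assumption is that $u$ invades the state $0$ on the right:

**(H)** $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$. Moreover, $\limsup_{x\to+\infty}u_0<\rho$ in case (B), and $u_0(+\infty)=0$ in case (C).

In case (A), this only means that $u_0\not\equiv0$.

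### 2.1 The inside structure of the solutions

For a component $v$, put $r(x)=v(1,x)/u(1,x)$.

**Theorem 1 (Pulled case).** *Assume (H) and $I(u_0)=\infty$. If $r(x)\to p$ as $x\to+\infty$, then (3) holds. This is the case if $v_0-pu_0=o(u_0)$ at $+\infty$. In particular, (3) holds with $p=0$ whenever $v_0$ vanishes on a right half-line.*

**Theorem 2 (Pushed case).** *Assume (H) and $I(u_0)<\infty$. There is a positive function $\varphi$ on $\{u_0>0\}$, with $\int u_0\varphi=1$, such that every component satisfies (3) with $p=\int v_0\varphi$. In particular, $p>0$ unless $v_0=0$ almost everywhere.*

These statements contain the convergence theorems of [12]. Indeed, $I(\hat U)<\infty$ exactly when the front is pushed. For a pulled front, $\int_0^\infty e^{\hat cx}v_0^2<\infty$ gives $v(1,x)=o(e^{-\hat cx/2})$, hence $r(+\infty)=0$. For a pushed front, $\int v(t,ct+z)U(z)e^{cz}dz$ is constant in time, which identifies $\varphi=Ue^{cx}/I(U)$.

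The next result describes the components on the whole line. Let $\mathcal N$ be the standard normal distribution function.

**Proposition 1.** *Let $v$ be covered by Theorem 1 or 2, with proportion $p_+$. Suppose either that $v(t,-x)$ is also covered by one of these theorems, with proportion $p_-$, or that $\liminf_{x\to-\infty}u_0>\rho$ and $r(-\infty)=p_-$. Then*
$$\sup_{x\in\mathbb R}\Big|v(t,x)-u(t,x)\Big(p_-+(p_+-p_-)\,\mathcal N\big(x/\sqrt{2t}\big)\Big)\Big|\to0\quad\text{as }t\to+\infty.$$

Some condition on $v_0$ is needed in Theorem 1. For traveling fronts, we can give the exact one.

**Proposition 2.** *Let $u=\hat U(x-\hat ct)$ be a pulled front. Put $h(x)=\sqrt x$ if $\hat c>c$, and $h(x)=x$ if $\hat c=c$. Then (3) holds with $p=0$ if and only if*
$$\frac1{h(x)}\int_x^{x+h(x)}\frac{v_0}{\hat U}\to0\quad\text{as }x\to+\infty.$$

### 2.2 Pulled and pushed transition waves

Suppose that (H) holds and that $u$ is a transition wave with a single interface $x_t$. This means that $u(t,x_t+x)$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $t$. Then $x_t\ge ct/2$ for large $t$. Hence, in the sense of [12, Definitions 1 and 2], *$u$ is pushed if $I(u_0)<\infty$ and pulled otherwise*. No intermediate behavior occurs.

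**Remark.** a) Data vanishing on a right half-line always give pushed solutions, even for $f(u)=u(1-u)$. Bistable solutions are always pushed. Ignition solutions are pushed exactly when $u_0$ is integrable at $+\infty$. A monostable solution with $u_0\sim x^{-k}e^{-\lambda_-x}$ is pushed exactly when $k>1+m$.

b) Some regularity beyond $C^1$ is already needed for (4) and for Theorem 1 of [12]. Take a front of speed $2$ with $U(z)=e^{-z}/z$ for large $z$, so that $f(U)=U(1-2/z^2)$ there. This $f$ extends to a monostable $C^1$ function with $c=2=2\sqrt{f'(0)}$. Yet $v_0=U$ satisfies $\int e^{cx}v_0^2<\infty$, and $v=u$ survives.

## 3 Preliminary estimates

We assume (H) from now on and write
$$z=x-ct,\quad \ell=\log u,\quad b=-2\ell_x,\quad \bar u(t,x)=\sup_{y\ge x}u(t,y),\quad X_\theta(t)=\sup\{x:u(t,x)\ge\theta\}.$$
The positive constants $C,\delta,c_0$ may change from line to line. We may decrease $\beta$, and we put $\gamma=\beta/2$. Note that $|g(s)-f'(0)|+|sg'(s)|\le Cs^\beta$. When $\lambda_-=\lambda_+$, we rescale so that $f'(0)=\lambda_\pm=1$ and $c=2$. This is harmless, since the reference time $1$ can be replaced by any positive time.

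Define $\eta$ by $U'=-\eta(U)$. Then $\eta\in C^1([0,1])$, $\eta(s)\asymp s(1-s)$, $\eta'(1)<0$ and $f=\eta(c-\eta')$. By (4), as $s\to0$,
$$\eta'(s)=\lambda_++O(s^\beta)\ \text{ if }m=0,\qquad \frac{\eta(s)}s=1-\frac{1+o(1)}{|\log s|}\ \text{ if }m=1. \tag{5}$$

In case (A), let $H$ be the solution of (1) with datum $\mathbf 1_{(-\infty,0)}$, and define $X_H$ by $H(t,X_H(t))=U(0)$. We use two classical facts [8, 16, 19].

- $H(t,X_H(t)+\cdot)\to U$ in $C^1_{loc}$, and $X_H(t)/t\to c$.
- $H$ is decreasing and steeper than any solution: $|u_x(t,x)|\le|H_x(t,y)|$ whenever $u(t,x)=H(t,y)$. In particular, $-H_x\ge\eta(H)$.

### 3.1 Gradient bounds and barriers

Let $\Gamma_t$ be the heat kernel. Since $g$ is bounded,
$$e^{-Cs}\,\Gamma_s*u(t-s)\le u(t)\le e^{Cs}\,\Gamma_s*u(t-s). \tag{6}$$
Thus $I(u(t))$ is finite if and only if $I(u_0)$ is.

**Lemma 1.** *For $t\ge1$ and $\epsilon>0$, one has $|u_x|\le Cu(1+|\ell|)^{1/2}$ and $|u_{xx}|\le C_\epsilon u^{1-\epsilon}$.*

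*Proof.* For $M\ge1$, we have $|\partial_y\Gamma_s|\le Ms^{-1/2}\Gamma_s$ on $|y|\le2M\sqrt s$. The integral of $|\partial_y\Gamma_s|$ over the complement is at most $s^{-1/2}e^{-M^2}$. Differentiate Duhamel's formula on $[t-1/4,t]$, use (6), and take $M^2=1+|\ell(t,x)|$. This proves the first bound for $t\ge1/2$.

Hence $(1+|\ell|)^{1/2}$ is Lipschitz in $x$. By (6), for $s\le1/4$ there is $y$ with $|y-x|\le\sqrt s$ and $u(t-s,y)\le Cu(t,x)$. Therefore $u\le C_\epsilon u(t,x)^{1-\epsilon}$ on $[t-1/4,t]\times[x-1,x+1]$. Schauder estimates give the second bound. $\square$

**Lemma 2.** *There is $\theta_1\in(\rho,1)$, arbitrary in case (A), with the following property. Let $0<c'<c$ and $L>0$. If $s\ge1$ and $u(s,y)\ge\theta_1$, then*
$$1-u(t,x)+|b(t,x)|\le Ce^{-\delta(t-s)}\quad\text{for }t\ge s,\ |x-y|\le L+c'(t-s),$$
*with constants independent of $(s,y)$.*

*Proof.* As $u_{xx}$ is bounded, $u_x^2\le C(1-u)$. For $\theta_1$ close to $1$, $u(s,\cdot)$ is thus close to $1$ on a long interval around $y$. In case (A), a positive lower bound on a fixed interval is enough. Fix $c''\in(c',c)$. By the spreading theorem of [2], $u(s+t,y+x)\to1$ on $|x|\le c''t$, uniformly in $(s,y)$. Since $f'(1)<0$, we can then bound $1-u$ in this cone by the supersolution $Ce^{-\kappa c''t}\cosh(\kappa x)$, with $\kappa$ small. This gives the claim for large $t-s$. For bounded $t-s$, use (6) and Lemma 1. $\square$

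The following barriers are of the kind used in [10, 17]. Write $N[W]=W_t-W_{xx}-f(W)$, and let $q(t)$, $s(t)$ be $C^1$ functions.

- If $\lambda_-<\lambda_+$, fix $\mu\in(\lambda_-,\lambda_+)$ with $\mu\ge0$. Fix a smooth $\chi>0$ equal to $1$ on $(-\infty,0]$ and to $e^{-\mu y}$ on $[1,\infty)$. With $y=z-s(t)$, put $\zeta=\chi(y)$ and $W^\pm=U(y)\pm q\zeta$.
- If $\lambda_-=\lambda_+$, let $W$ be $U(x-ct)$ or a time translate of $H$. Put $\zeta=W(t,x-s(t))$ and $W^\pm=(1\pm q)\zeta$.

**Lemma 3.** *There are $\delta_0,K,q_0>0$, with $Kq_0\le c$ and $q_0\le1/2$, such that if $0\le q\le q_0$ and $s'=\pm Kq$, then*
$$\pm N[W^\pm]\ge(q'+2\delta_0q)\zeta\quad\text{wherever }0\le W^\pm\le1.$$

*Proof.* In the first case, for some $\vartheta$ between $U$ and $W^\pm$,
$$\pm N[W^\pm]=q'\chi+q\big(K|U'|-(c+s')\chi'-\chi''-f'(\vartheta)\chi\big).$$
For large positive $y$, use $c\mu-\mu^2>f'(0)$. For large negative $y$, use $f'(1)<0$. On the remaining compact set, take $K$ large. Finally take $q_0$ small.

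In the second case,
$$\pm N[W^\pm]=q'\zeta+(1\pm q)\big(Kq|\zeta_x|\pm\zeta\,[g(\zeta)-g(W^\pm)]\big).$$
When $\zeta$ is close to $1$, $\pm[g(\zeta)-g(W^\pm)]\ge|f'(1)|q/2$. Elsewhere this quantity is at least $-Cq$, while $|\zeta_x|\ge\eta(\zeta)\ge c_0\zeta$. $\square$

We apply Lemma 3 with $q=q_0e^{-\delta(t-T)}$ and $\delta$ small, so that $s$ is bounded. For $T$ large, Lemma 2 gives $u(t,0)\ge1-q(t)$ for $t\ge T$. We may therefore compare $u$ with $W^-$ on $x\ge0$, starting from $U(x)-q_0\chi(x)$ if $\lambda_-<\lambda_+$, and from the step if $\lambda_-=\lambda_+$. For $\theta\in(0,1)$ and large $t$, this yields
$$X_\theta(t)\ge ct-C\ \text{ if }\lambda_-<\lambda_+,\qquad u(t,x)\ge\tfrac12H(t-T,x+C)\ \text{ on }x\ge0\ \text{ if }\lambda_-=\lambda_+. \tag{7}$$

We also obtain two upper bounds by comparison with $W^+$. In case (B), $\limsup_{x\to+\infty}u(T,x)<q_0$ for large $T$, and we take $\mu=0$. If $\lambda_-=\lambda_+$ and $I(u_0)<\infty$, then $u(1,x)\le Ce^{-x}$ by (6). Hence, for large $t$,
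$$X_\theta(t)\le ct+C\ \text{ in case (B)},\qquad u\le2U(z-C)\ \text{ if }\lambda_-=\lambda_+\text{ and }I(u_0)<\infty. \tag{8}$$
The last bound applies to $H$ as well.

**Lemma 4.** *For every $\theta>0$ there are $c'\in(0,c)$, $L$ and $T$ with the following property. If $t\ge T$ and $u(t,x)\ge\theta$, then $x\le y+L+c'(t-s)$ for some $(s,y)$ with $1\le s\le t$ and $u(s,y)\ge\theta_1$. In case (A), we take $\theta_1=\theta$.*

*Proof.* Case (A) is trivial, and case (B) follows from (7) and (8).

In case (C), let $\Phi$ solve $\Phi''+c'\Phi'+f(\Phi)=0$ with $\Phi(\xi)=\epsilon+(\rho-\epsilon)e^{-c'\xi}$ for $\xi\ge0$. For $(\epsilon,c')=(0,c)$, this is a translate of $U$. We can thus fix $\epsilon\in(0,\theta)$, $c'<c$ and $\xi_1$ so that $\Phi(\xi_1)>\theta_1$ and $\epsilon<\Phi<1$ on $[\xi_1,\infty)$.

Since $u(s,+\infty)=0$, $X_{\theta_1}(s)$ is finite for $s\ge T$, with $T$ large. Put $x_0=C+\sup_{T\le s\le t}(X_{\theta_1}(s)-c's)$, with $C$ large and independent of $t$. On the domain $T\le s\le t$, $x-c's-x_0\ge\xi_1$, the inequality $u(s,x)\le\Phi(x-c's-x_0)$ holds on the parabolic boundary, hence everywhere. Since $\Phi(+\infty)<\theta$, the claim follows. $\square$

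### 3.2 The leading edge in the monostable case

**Lemma 5.** *In case (A), for every $\epsilon>0$ there are $\theta,\kappa,T>0$ such that*
$$|\ell_x|\le\lambda_++\epsilon\quad\text{and}\quad\ell_{xx}\ge-\epsilon\qquad\text{in }\mathcal Z=\{t\ge T,\ e^{-\kappa t}\le u\le\theta\}.$$

*Proof.* Put $h=-H_x/H$ and $\mathcal M=\partial_t-\partial_x^2+2h\partial_x$. Then
$$\mathcal Mh=Hg'(H)h,\qquad \mathcal M(H^\gamma)=\gamma H^\gamma\big(g(H)-(1+\gamma)h^2\big).$$
Choose $c_1>c$ and $\kappa_1>0$ with $c_1+\kappa_1<2\lambda_++\epsilon/2$. On $\{t\ge T,\ H\le\theta\}$, consider
$$Q=h+H^\gamma-\lambda_+-\epsilon/2-K_0e^{\kappa_1(x-c_1t)}.$$
For $\theta$ small and $T$ large, $Q<0$ on $\{H=\theta\}$, because $h\to\eta(\theta)/\theta$ there. By Lemma 1 and (6), $h$ grows at most linearly in $x$. So $Q\to-\infty$ as $x\to+\infty$, and $Q(T,\cdot)<0$ for $K_0$ large.

At a zero of $Q$, we have $h\ge\lambda_++\epsilon/4$, and hence $h^2\ge g(H)$, provided $\theta$ is small. There,
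$$\mathcal MQ\le CH^\beta h-\gamma^2H^\gamma h^2<0.$$
Thus there is no first zero, and $Q<0$.

Since $H\le U(x-X_H(t))$ for $x\ge X_H(t)$, the set $\{H\ge e^{-2\kappa t}\}$ lies in $\{x\le(c+c_1)t/2\}$ for small $\kappa$ and large $t$. Therefore $h\le\lambda_++\epsilon$ where $e^{-2\kappa t}\le H\le\theta$, for large $t$. Steepness transfers this bound to $|\ell_x|$. With Lemma 1, we also get $|\ell_x|\le C$ on $\{u\ge e^{-2\kappa t}\}$.

Suppose that the second bound fails for all $\theta$ and $T$. Then $\ell_{xx}(t_n,x_n)<-\epsilon$ along a sequence with $t_n\to\infty$ and $e^{-\kappa t_n}\le u_n:=u(t_n,x_n)\to0$. By (6) and the bound on $\ell_x$,
$$u(t_n+t,x_n+x)/u_n\le C_Se^{C|x|}\quad\text{for }-S\le t\le0.$$
A subsequence converges, with two space derivatives, to a solution $w\ge0$ of $w_t=w_{xx}+f'(0)w$ on $(-\infty,0]\times\mathbb R$ with $w(0,0)=1$. Since $w(0)=e^{f'(0)S}\Gamma_S*w(-S)$, the function $e^{x^2/4S}w(0,x)$ is log-convex. Hence $(\log w)_{xx}(0,0)\ge-1/(2S)$ for every $S$, a contradiction. $\square$

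For $d\ge0$, let $G_0(t,z,z')$ be the kernel of $\partial_t-\partial_z^2-d\partial_z$ on $(L,\infty)$, with a Dirichlet condition at $L$.

**Lemma 6.** *The Dirichlet kernel of $\partial_t-\partial_z^2-d\partial_z+Ce^{-\delta z}$ on $(L,\infty)$ is at least $c_0G_0$, uniformly in $t,z,z'$.*

*Proof.* By the Feynman-Kac formula and Jensen's inequality, it suffices to bound $\mathbb E\int_0^te^{-\delta Y_s}ds$, where $Y$ is a Brownian bridge conditioned to stay positive. Such a bridge is the modulus of a three-dimensional Brownian bridge with a random endpoint. At time $s$, the latter has density at most $C(s(t-s)/t)^{-3/2}$. So the expectation is at most $C\int_0^t\min\big(1,(s\wedge(t-s))^{-3/2}\big)ds\le C$. $\square$

**Lemma 7.** *Assume $\lambda_-=\lambda_+$ and put $w(t,z)=e^zH(t,2t+z)$. For every $L>0$,*
$$\liminf_{t\to+\infty}\int_L^\infty z^mw\,dz>0. \tag{9}$$
*If $m=0$, then $\sup_{t\ge1}\int_{\mathbb R}w\,dz<\infty$. If $m=1$, then for $z\ge0$ and large $t$,*
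$$w(t,z)\le Ct^{-3/2}(z+t^{1/4})\,e^{-z^2/8t}. \tag{10}$$

*Proof.* We regard $H$ as a function of $(t,z)$.

*The case $m=0$.* We use the shape defect function $\omega=-H_z-\eta(H)\ge0$ of [1]. The equation reads $H_t=-\omega_z-(2-\eta'(H))\omega$. For $P(0)=0$, an integration by parts gives
$$\frac d{dt}\int e^zP(H)\,dz=\int e^z\omega\,\big[(\eta'-1)P'-P''|H_z|\big]\,dz.$$
Recall (5), $\eta'(1)<0$ and $|H_z|\ge\eta$. For $K_0$ large, the bracket is nonpositive if $P'(s)=e^{K_0s^\beta}$. It is nonnegative if $P'(s)=\exp\big(-K_0\int_0^s\sigma^\beta\eta(\sigma)^{-1}d\sigma\big)$. In both cases $P(s)\asymp s$. Hence $c_0\le\int w\le C$ for $t\ge1$.

Put $z_t=X_H(t)-2t$. Since $H(t,z_t+\cdot)\to U$ and $\int e^zU=\infty$, the upper bound forces $z_t\to-\infty$. As $H\le U(z-z_t)$ for $z\ge z_t$, we get $\int_{-\infty}^Lw\le Ce^{z_t}(1+L-z_t)\to0$. This proves (9).

*The case $m=1$.* By (8), $w$ is a supersolution of $\partial_t-\partial_z^2+Ce^{-\delta z}$ on $z>L$ for large $t$. For $d=0$, the kernel $G_0$ preserves the first moment about $L$. So Lemma 6 gives (9).

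For (10), we use a barrier in the spirit of [13, 15]. Let $P(s)=s+s^{1+\gamma}$ and $\tilde w=e^zP(H)$. Using $H_z^2\ge\eta(H)^2$, we find, on $\{H\le\theta\}$ with $\theta$ small,
$$\tilde w_t-\tilde w_{zz}=e^z\big(P'f-P-P''H_z^2\big)\le e^zH^{1+\gamma}\big(-\gamma^2+o(1)\big)\le0.$$
On $\{H=\theta\}$, $\tilde w_z/\tilde w$ tends to $1-P'(\theta)\eta(\theta)/P(\theta)$ as $t\to\infty$. This limit is positive for small $\theta$, by (5). Put
$$\xi=z+2t^{1/4},\qquad\vartheta=1-t^{-1/4},\qquad\bar w=e^{-8t^{-1/4}}\,t^{-3/2}\,\xi\,e^{-\vartheta\xi^2/4t}.$$
For $z\ge-t^{1/4}$ and large $t$,
$$\frac{\bar w_t-\bar w_{zz}}{\bar w}=\frac{t^{-5/4}}2+\frac{(\vartheta-\frac14)\xi^2}{4t^{9/4}}+\frac{t^{-3/4}}2\Big(\frac1\xi-\frac{\vartheta\xi}{2t}\Big)\ge\frac{t^{-5/4}}2+\frac{\xi^2}{8t^{9/4}}-\frac{\xi}{4t^{7/4}}>0.$$

Apply the maximum principle to $\tilde w/\bar w$ on $\{t\ge T,\ z\ge-t^{1/4},\ H\le\theta\}$. The quotient is bounded on $z=-t^{1/4}$, where $\tilde w\le2e^{-t^{1/4}}$. It is bounded at $t=T$ and vanishes as $z\to+\infty$, by (6) and $\vartheta<1$. It has no maximum on $\{H=\theta\}$, since $\bar w_z/\bar w\le t^{-1/4}$ makes it increasing in $z$ there. Thus $\tilde w\le C\bar w$ in this region. As $\sup_z\bar w\to0$, the curve $\{H=\theta\}$ eventually lies in $z<0$, and (10) follows. $\square$

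## 4 The interface between two components

Let $B$ be a standard Brownian motion. The *interface* is the diffusion
$$dZ_t=b(t,Z_t)\,dt+\sqrt2\,dB_t,\qquad t\ge1.$$
We write $\mathbb P_{s,y}$ for its law when $Z_s=y$. The drift is locally Lipschitz in $x$. It grows at most linearly in $x$, locally uniformly in $t$, by Lemma 1 and (6). So $Z$ is globally defined, and interfaces driven by the same $B$ remain ordered.

Let $k\ge0$ be bounded and continuous, and put
$$M_t=e^{-\int_1^tk(s,Z_s)ds},\qquad \tilde R(t,x)=\mathbb E_{1,y}(M_t;Z_t>x).$$
Integrating the Fokker-Planck equation over $(x,\infty)$ gives $\tilde R_t-\tilde R_{xx}+b\tilde R_x=-\mathbb E_{1,y}(k(t,Z_t)M_t;Z_t>x)$. Since $b=-2u_x/u$,
$$\big(\partial_t-\partial_x^2-g(u)\big)(u\tilde R)=-u\,\mathbb E_{1,y}\big(k(t,Z_t)M_t;Z_t>x\big). \tag{11}$$
Here $\tilde R\in W^{2,1}_{p,loc}$ for all $p<\infty$, which suffices for the comparison principle.

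Taking $k=0$, we see that $u(t,x)\,\mathbb P_{1,y}(Z_t>x)$ solves the equation in (2) with value $u\mathbf 1_{(-\infty,y)}$ at time $1$. Let $G$ be the fundamental solution of (2). Every component therefore satisfies
$$\frac{v(t,x)}{u(t,x)}=\int r\,d\nu_{t,x},\qquad\nu_{t,x}((-\infty,y])=\mathbb P_{1,y}(Z_t>x), \tag{12}$$
where $\nu_{t,x}(dy)=G(t,x;1,y)u(1,y)\,dy/u(t,x)$ is a probability measure.

Define the *escape* event $\mathcal E=\{\limsup_{t\to\infty}Z_t/t>0\}$ and the nondecreasing function $e(y)=\mathbb P_{1,y}(\mathcal E)$.

**Lemma 8.**

i) *Almost surely on $\mathcal E$, $\bar u(t,Z_t)\to0$. In particular, $Z_t\ge ct/2$ eventually.*

ii) *One has $e(-\infty)=0$, and either $e\equiv0$ or $e(+\infty)=1$.*

iii) *If $t_n\to\infty$, $x_n/\sqrt{t_n}\to+\infty$ and $\inf_nu(t_n,x_n)>0$, then $\mathbb P_{1,y}(Z_{t_n}>x_n)\to e(y)$ for all $y$.*

*Proof.* i) Let $\bar u(t,x)>\theta$, with $t$ large. Take $(s,y)$ from Lemma 4, so that $x\le y_1:=y+L+c'(t-s)$. By Lemma 2, $|b|\le Ce^{-\delta(t'-t)}$ in the cone $|x'-y_1|\le1+c'(t'-t)$, $t'\ge t$. By Girsanov's theorem, the interface issued from $(t,y_1)$ stays in this cone forever with probability at least $c_\theta>0$. It then differs from $\sqrt2B$ by a bounded quantity, and does not escape.

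By ordering, $\mathbb P_{t,x}(\mathcal E)\le1-c_\theta$. But $\mathbb P_{t,Z_t}(\mathcal E)\to\mathbf 1_{\mathcal E}$ almost surely, by Lévy's zero-one law. This proves i).

ii) By Lemma 2, $|b|\le Ce^{-\delta t}$ on $|x|\le ct/2$. Hence, with probability $1-o(1)$ as $T\to\infty$, the interface issued from $(T,cT/4)$ satisfies
$$|Z_t-cT/4-\sqrt2(B_t-B_T)|\le1\quad\text{for all }t\ge T. \tag{13}$$
Thus $e(y)\le\mathbb P_{1,y}(Z_T>cT/4)+o(1)$, and (12) gives $e(-\infty)=0$.

If $e\not\equiv0$, Lévy's law provides points $(t,x)$ with $\mathbb P_{t,x}(\mathcal E)$ arbitrarily close to $1$. Since $\mathbb P_{1,y}(Z_t>x)\to1$ as $y\to+\infty$, we get $e(+\infty)=1$.

iii) On $\mathcal E$, part i) gives $Z_{t_n}>x_n$ eventually. Moreover, $\mathbb P_{1,y}(\mathcal E^c,Z_T>cT/4)\to0$ as $T\to\infty$. On $\{Z_T\le cT/4\}$, the process stays below the interface in (13). Letting $n\to\infty$ and then $T\to\infty$, we obtain $\mathbb P_{1,y}(\mathcal E^c,Z_{t_n}>x_n)\to0$. $\square$

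Since $|v-pu|\le u$, property (3) follows if $v/u\to p$ along all sequences as in iii). By (12), there are two alternatives.

- If $e\equiv0$, the mass of $\nu_{t_n,x_n}$ goes to $+\infty$. Then (3) holds with $p=r(+\infty)$ whenever this limit exists.
- If $e\not\equiv0$, then $\nu_{t_n,x_n}$ converges weakly to the probability measure $de$. Then (3) holds for every component, with $p=\int r\,de$.

It remains to prove that $e\not\equiv0$ if and only if $I(u_0)<\infty$.

## 5 The description of pulled solutions

### 5.1 Divergence prevents escape: proof of Theorem 1

We assume that $e(y)>0$ for some $y$, and we prove that $I(u_0)<\infty$. There is nothing to prove in case (B).

In case (A) with $\lambda_-<\lambda_+$, decrease $\beta$ so that $\beta<\min(\lambda_-/\lambda_+,1-\lambda_-/\lambda_+)$, and take $\mu=\lambda_-+\gamma\lambda_+$. In case (C), take $\mu=c/2$. Set
$$k=\bar u^{\,a},\quad a=1-\frac{\lambda_-}{\lambda_+}+\gamma\in(0,1)\quad\text{in case (A)},\qquad k=(\bar u-\rho/2)_+\quad\text{in case (C)}.$$

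**Step 1: $\int^\infty k(t,Z_t)\,dt<\infty$ almost surely on $\mathcal E$.** In case (C), this follows from Lemma 8. In case (A), we have $f'(0)=\lambda_-\lambda_+>(1-a)\lambda_+^2$. So Lemma 5 provides $\delta>0$ and a zone $\mathcal Z$ in which
$$(\partial_t+\partial_x^2+b\partial_x)u^a=au^a\big(2\ell_{xx}+g(u)-(1-a)\ell_x^2\big)\ge\delta u^a.$$
Let $\tau_s$ be the first time $t\ge s$ at which $\bar u(t,Z_t)\ge\theta$, and put $\pi(s,x)=\mathbb E_{s,x}e^{-\delta(\tau_s-s)}$.

Stop the submartingale $e^{-\delta(t-s)}u^a(t,Z_t)$ when $(t,Z_t)$ leaves $\mathcal Z$. This gives $u^a(s,x)\le\pi(s,x)+e^{-a\kappa s}$ for $s\ge T$, an inequality which is trivial outside $\mathcal Z$. Since $\pi$ is nonincreasing in $x$, the same bound holds for $\bar u^{\,a}$.

By the Markov property,
$$\mathbb E\int_s^{\tau_s}\pi(t,Z_t)\,dt=\mathbb E\int_s^{\tau_s}e^{-\delta(\tau_s-t)}dt\le1/\delta,$$
with the convention $e^{-\infty}=0$. On $\mathcal E$, Lemma 8 shows that $\tau_s=\infty$ for some integer $s$. The claim follows.

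**Step 2: an approximate subsolution.** By Step 1, $n(t)=\mathbb E_{1,y}M_t$ decreases to a positive limit. Hence
$$\varepsilon(t):=-n'(t)/n(t)=\mathbb E_{1,y}\big(k(t,Z_t)M_t\big)/n(t)\in[0,1]$$
is integrable on $(1,\infty)$. Put $R=\tilde R/n\in[0,1]$ and $V=uR$. By (11), and because $k$ is nonincreasing in $x$,
$$V_t-V_{xx}-g(u)V\le\varepsilon V,\qquad k\,(1-R)\le\varepsilon. \tag{14}$$
Treating $R\ge1/2$ and $R<1/2$ separately, we find $|g(u)-g(V)|\le Cu^\beta(1-R)$. Thus
$$N[V]\le jV,\qquad j:=\varepsilon+|g(u)-g(V)|.$$

We claim that, for some constant $K_1$ and any barrier $W^+$ with $0\le q\le q_0$,
$$jW^+\le(K_1\varepsilon+\delta_0q)\zeta\quad\text{on }\{V>W^+\}. \tag{15}$$
Note that $W^+\le C\zeta$. If $\lambda_-=\lambda_+$, then $a\le\beta$, so $j\le C\varepsilon$ by (14). In case (C), $g(u)=g(V)$ unless $u>\rho$, and then $k\ge\rho/2$; so again $j\le C\varepsilon$.

In the remaining case, $a>\beta$ and $u>U=U(z-s)$ on $\{V>W^+\}$. Since $(1+\beta-a)\lambda_+=\mu$,
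$$u^\beta(1-R)\,U\le\varepsilon U^{1+\beta-a}\le C\varepsilon\zeta.$$
Also $Cu^\beta(1-R)\le\delta_0+C'\varepsilon$, as one sees by separating small and large values of $u$. This bounds the contribution of $q\zeta$, and proves (15).

Choose $T$ with $K_1\int_T^\infty\varepsilon\le q_0/2$. Let $q'+\delta_0q=K_1\varepsilon$ with $q(T)=q_0/2$. Then $0<q\le q_0$ and $q$ is integrable, so $s$ is bounded. If $\lambda_-=\lambda_+$, we take $W=H$. We have
$$V(T)\le\min\big(1,\ C\,\Gamma_{T-1}*\mathbf 1_{(-\infty,y)}\big),$$
so $V(T)\le W^+(T)$ if $s(T)$ is large. By Lemma 3 and (15), $N[W^+]\ge jW^+$ on $\{V>W^+\}$. The maximum principle gives $V\le W^+$. Hence, for $t\ge T$,
$$V\le Ce^{-\mu z}\ \text{ if }\lambda_-<\lambda_+,\qquad V\le2H(t,x-C)\ \text{ if }\lambda_-=\lambda_+. \tag{16}$$

**Step 3: the growth rate ahead.** We claim that, for large $t$,
$$g(u)\ge f'(0)-Ce^{-\delta z}-Ce^{-\delta t}. \tag{17}$$
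This is obvious in case (C). In case (A), (14) implies
$$u\le2V+(2\varepsilon)^{1/a}. \tag{18}$$
By Lemma 5, we may assume that $\ell_t=\ell_{xx}+\ell_x^2+g(u)\ge f'(0)/2$ in $\mathcal Z$. So, if $u(t,x)\ge e^{-\kappa t}$, then $u(t',x)\ge\theta$ for all $t'\ge t+C|\ell(t,x)|$.

On the other hand, $\varepsilon$ is integrable. By (16), (8) and (18), every late time interval of length $1$ contains some $t'$ with $X_\theta(t')\le ct'+C$. Therefore $z\le C(1+|\ell(t,x)|)$. This shows that $u\le Ce^{-\delta z}+e^{-\kappa t}$, and (17) follows.

**Step 4: conclusion.** Increase $T$ if necessary. In case (A), take $L$ large. In case (C), use (7) to take $L$ so negative that $\bar u(t,ct+L+1)\ge\rho$ for $t\ge T$. In the variables $(t,z)$, put
$$D=e^{\lambda_-z}(u-V)\ge0,\qquad\hat V=e^{\lambda_-z}V,\qquad d=c-2\lambda_-\ge0.$$
By (14) and (17),
$$D_t-D_{zz}-dD_z+C(e^{-\delta z}+e^{-\delta t})D\ge-\varepsilon\hat V.$$
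The term $e^{-\delta t}$ is removed by a bounded factor depending on $t$. The maximum principle and Lemma 6 then give
$$\int_L^\infty G_0(t-T,L+1,z')D(T,z')\,dz'\le C\big(D(t,L+1)+S(t)\big), \tag{19}$$
where
$$S(t)=\int_T^t\varepsilon(s)\int_L^\infty G_0(t-s,L+1,z')\hat V(s,z')\,dz'\,ds.$$
The Green function $\int_0^\infty G_0(t,L+1,z')\,dt$ is bounded in $z'$, and equals a positive constant for $z'\ge L+1$. By (14), $D(t,L+1)\le C\varepsilon(t)$. In case (A), we even have $D\le Cu^{1-a}\varepsilon$ at that point.

Suppose that $m=0$. By (16) and Lemma 7, $\int_L^\infty\hat V\,dz\le C$. Integrating (19) over $t>T$ gives $\int_L^\infty D(T,z)\,dz<\infty$.

Suppose that $m=1$, so that $d=0$ and $a\le1/2$. By (16) and (10),
$$\int_L^\infty z\hat V\,dz\le C,\qquad\int_L^\infty\hat V\,dz\le Ct^{-1/2},\qquad\hat V(t,L+1)\le Ct^{-5/4}.$$
We also have $G_0(t,L+1,z')\le C(z'-L)t^{-3/2}$. Splitting the integral defining $S$ at $s=\tau/2$, we obtain $\int_\tau^{2\tau}S\le C\tau^{-1/2}$.

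Since $\varepsilon$ is integrable, there is $t\in[\tau,2\tau]$ with $\varepsilon(t)\le C/\tau$ and $S(t)\le C\tau^{-3/2}$. At this time, (18) gives
$$D(t,L+1)\le C\tau^{-5(1-a)/4-1}\le C\tau^{-3/2}.$$
Now $t^{3/2}G_0(t,L+1,z')\to(z'-L)/(2\sqrt\pi)$ as $t\to\infty$. Letting $\tau\to\infty$ in (19), Fatou's lemma gives $\int_L^\infty zD(T,z)\,dz<\infty$.

In both cases $I(u(T))<\infty$, and hence $I(u_0)<\infty$. Thus $I(u_0)=\infty$ implies $e\equiv0$, and the first assertion of Theorem 1 follows from Section 4.

Finally, if $I(u_0)=\infty$, then $u_0$ vanishes on no right half-line. Since $G(1,x;0,y)\asymp\Gamma_1(x-y)$, the part of $u(1,x)$ issued from any left half-line is $o(u(1,x))$ as $x\to+\infty$. So $v_0-pu_0=o(u_0)$ implies $r(+\infty)=p$. $\square$

### 5.2 Extinction inside a pulled front: proof of Proposition 2

Put $r_0=v_0/\hat U$. Then $v(t,\hat ct+x)=\hat U(x)\,\mathbb E\,r_0(Y_t)$, where
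$$dY=(\hat c+2\hat U'/\hat U)(Y)\,dt+\sqrt2\,dB,\qquad Y_0=x.$$
The drift is bounded and tends to $\hat c$ at $-\infty$. Put $d=(\hat c^2-4f'(0))^{1/2}$.

If $\hat c>c$, the drift is $d+O(e^{-\delta y})$ at $+\infty$, with $d>0$. Then $Y_t-dt-\sqrt2B_t$ converges, and $(Y_t-dt)/\sqrt{2t}$ is asymptotically standard normal.

If $\hat c=c$, then $d=0$ and the drift is $2m/y+O(y^{-2})$ at $+\infty$. The invariant measure $U^2e^{cy}dy$ is infinite, but finite on left half-lines. So $Y$ spends a time $o(t)$ in each of these half-lines up to time $t$. Let $F\ge0$ be smooth, equal to $0$ for $y\le0$ and to $y^2$ for $y\ge1$. By Itô's formula, $s\mapsto F(Y_{ts})/(2t)$ converges in law to a squared Bessel process of dimension $2m+1$ started at $0$. Hence $Y_t/\sqrt{2t}$ converges to the $\chi_{2m+1}$ distribution.

Both convergences hold in total variation. Indeed, fix a small $\epsilon>0$. Outside an event whose probability is small with $\epsilon$, $Y$ stays above $\epsilon^{1/4}\sqrt t$ during $[(1-\epsilon)t,t]$. There its drift is $d+O(\epsilon^{-1/4}t^{-1/2})$. By Girsanov's theorem, replacing the drift by $d$ on this time interval has a small cost in total variation. The resulting Gaussian convolution turns weak convergence into convergence in total variation. We then let $\epsilon\to0$.

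The limiting density is continuous and positive on $J=\mathbb R$ in the first case, and on $J=(0,\infty)$ in the second. As $0\le r_0\le1$, $\mathbb E\,r_0(Y_t)\to0$ if and only if $r_0(dt+\sqrt t\,\cdot)\to0$ in $L^1_{loc}(J)$. This is the condition of Proposition 2.

It remains to pass from the moving frame to (3). By [12, Lemma 3], if $v(t,\hat ct+x)\to0$ for every $x$, then for each $\epsilon>0$ there are $\alpha$ and $A$ such that $v\le\epsilon$ on $[\alpha\sqrt t,\hat ct+A]$ for large $t$. On $x\ge\hat ct+A$, we use parabolic estimates and $v\le\hat U(x-\hat ct)$. The converse implication is immediate. $\square$

## 6 The description of pushed solutions

### 6.1 Convergence allows escape: proof of Theorem 2

Assume that $I(u_0)<\infty$. For a test function $\psi(t,x)$, put $\Psi(t,x)=\int_x^\infty u\psi\,dy$. Two integrations by parts and $b=-2u_x/u$ give
$$(\partial_t+\partial_x^2+b\partial_x)\Psi=\int_x^\infty u\,\mathcal A\psi\,dy,\qquad\mathcal A\psi:=\psi_t+\psi_{xx}+g(u)\psi. \tag{20}$$
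For the functions $\psi$ below, the integrals converge and the terms at $+\infty$ vanish. This follows from $I(u_0)<\infty$, (6), Lemma 1 and interior parabolic estimates.

We construct $\psi$ and a region $\Omega\subset\{t\ge T\}$, whose time sections are right half-lines contained in $\{x\ge ct-C\}$, such that
$$\psi\ge0\ \text{ and }\ \mathcal A\psi\le0\ \text{ in }\Omega,\qquad\Psi\ge c_0\ \text{ on the lateral boundary of }\Omega. \tag{21}$$

*The case $\lambda_-=\lambda_+$.* By (8), $u^\beta\le Ce^{-3\delta z}$ for some $\delta>0$. Take $\psi=e^z(z^m-e^{-\delta z})$ and $\Omega=\{t\ge T,\ z>L\}$. For $L$ large,
$$e^{-z}\mathcal A\psi=-\delta^2e^{-\delta z}+O(ze^{-3\delta z})\le0\quad\text{in }\Omega.$$
The lower bound on $\Psi$ follows from (7) and (9), for $T$ large.

*The case $\lambda_-<\lambda_+$.* Take $\Omega=\{t\ge T,\ x>X_\theta(t)\}=\{t\ge T,\ \bar u<\theta\}$, with $\theta$ small and $T$ large. In case (C), let $\psi=1$. In case (B), let $\psi=e^{\lambda z}$ with $\lambda_-<\lambda<0$. In both cases $\mathcal A\psi\le0$ in $\Omega$.

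In case (A), the function $\psi_0=e^{\lambda_-z}(1-u^\gamma)$ satisfies
$$e^{-\lambda_-z}\mathcal A\psi_0=(g(u)-f'(0))(1-u^\gamma)-\gamma u^\gamma\big[2\ell_{xx}+g(u)+(1+\gamma)\ell_x^2+2\lambda_-\ell_x\big].$$
The bracket is at least $2\ell_{xx}+g(u)-\lambda_-^2$, and $f'(0)>\lambda_-^2$. By Lemma 5, the right-hand side is therefore negative in a suitable zone $\mathcal Z$. Where $u<e^{-\kappa t}$, it is at most $Cu^{\gamma/2}\le Ce^{-\gamma\kappa t/2}$, by Lemma 1. Hence $\psi=(1+e^{-\gamma\kappa t/4})\psi_0$ satisfies $\mathcal A\psi\le0$ in $\Omega$ for $T$ large.

In all three cases, $u\psi\ge c_0$ on $[X_\theta(t),X_\theta(t)+1]$, by Lemma 1, (7) and (8). This gives (21).

Now start the interface at $(T,y)\in\Omega$, and let $\tau$ be its exit time from $\Omega$. By (20) and (21), $\Psi(t\wedge\tau,Z_{t\wedge\tau})$ is a nonnegative supermartingale. Thus
$$\mathbb P_{T,y}(\tau<\infty)\le\Psi(T,y)/c_0\to0\quad\text{as }y\to+\infty.$$
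On $\{\tau=\infty\}$, we have $Z_t\ge ct-C$, so the interface escapes. By (12), an interface started at time $1$ exceeds any given point at time $T$ with positive probability. Hence $e\not\equiv0$.

By Section 4, (3) holds with $p=\int r\,de$. Fubini's theorem gives $p=\int v_0\varphi$, where
$$\varphi(x)=\int\frac{G(1,y;0,x)}{u(1,y)}\,de(y)>0.$$
The choice $v_0=u_0$ shows that $\int u_0\varphi=1$. $\square$

### 6.2 The profile on the whole line: proof of Proposition 1

Let $\mathcal E_-=\{\liminf Z_t/t<0\}$ and $e_-(y)=\mathbb P_{1,y}(\mathcal E_-)$. By Lemma 8, $\mathcal E\cap\mathcal E_-$ is negligible. Under the first hypothesis of the proposition, Lemma 8 also applies to $\mathcal E_-$, by reflection. Under the second, Lemma 2 gives $|b|\le Ce^{-\delta t}$ on $x\le ct/2$. Then $Z_t-\sqrt2B_t$ converges outside $\mathcal E$, and $e_-\equiv0$.

In both cases, outside $\mathcal E\cup\mathcal E_-$ we have $Z_t/t\to0$, so $Z_t-\sqrt2B_t$ converges by Lemma 2. Moreover, $B_t/\sqrt t$ is asymptotically independent of any fixed event.

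Take $t_n\to\infty$ and $x_n$ with $\inf_nu(t_n,x_n)>0$ and $\mathcal N(x_n/\sqrt{2t_n})\to\sigma$. By Lemma 8 i), eventually $Z_{t_n}>x_n$ on $\mathcal E$ and $Z_{t_n}<x_n$ on $\mathcal E_-$. Therefore
$$\mathbb P_{1,y}(Z_{t_n}>x_n)\to e(y)+(1-\sigma)\big(1-e(y)-e_-(y)\big)=\sigma e(y)+(1-\sigma)\big(1-e_-(y)\big).$$
Regard $e$ and $1-e_-$ as distribution functions on $[-\infty,+\infty]$. The integrals of $r$ against them are $p_+$ and $p_-$. The function $r$ is continuous at any endpoint that carries mass. By (12),
$$v(t_n,x_n)/u(t_n,x_n)\to\sigma p_++(1-\sigma)p_-.$$
Since $0\le v\le u$, the points where $u$ is small are negligible, and the proposition follows. $\square$
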